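\documentclass[12pt,oneside,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{Locally Conformally Flat Manifolds with Positive Scalar Curvature:
Sharp Bounds for Limit Sets, Homology Spheres, and Gursky's Question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed locally conformally flat (LCF) $n$-manifold with positive scalar curvature (PSC), $n\ge4$, is a Kleinian quotient $\Omega/\Gamma$. Deng proved that the limit set has Hausdorff dimension in $(1,(n-2)/2)$ when $\Gamma$ is infinite, perfect and torsion-free. We show that the exact range is $[2,(n-2)/2)$ and characterize the left endpoint. We also find the exact range without the hypothesis on torsion, and the exact range for homology spheres. This completes the answer to Gursky's question: vanishing first homology forces the manifold to be conformally round exactly when $n=4,6$, and having the homology of a sphere does so exactly when $n=4,5,6$. The homology spheres in dimensions $n\ge7$ come from acyclic convex cocompact groups in $\mathbb H^4$ with critical exponent arbitrarily close to $2$.
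\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g)$, $n\ge4$, be a closed, connected, oriented, locally conformally flat (LCF) manifold with positive scalar curvature (PSC). By the work of Schoen--Yau \cite{SY}, Izeki \cite{Iz} and Nayatani \cite{Na}, $M$ is conformally equivalent to $\Omega/\Gamma$. Here $\Gamma\cong\pi_1(M)$ is a convex cocompact Kleinian group, and its limit set $\Lambda=S^n\setminus\Omega$ satisfies $\dH\Lambda<(n-2)/2$.

Gursky \cite{Gu} proved that for $n=4,6$ the condition $H_1(M;\Z)=0$ forces $M$ to be conformally round, and asked about other dimensions; we follow the formulation in \cite{De}. Deng \cite{De} settled the case of finite $\Gamma$. For infinite $\Gamma$ and $n\ge5$, his main theorem \cite[Theorem~A]{De} gives
\[
1<\dH\Lambda<\frac{n-2}2\qquad\text{if $H_1(M;\Z)=0$ and $\Gamma$ is torsion-free.}
\]
He also observes in \cite[\S5.2]{De} that the product of a hyperbolic homology $3$-sphere with $S^{n-3}$ is an example for $n\ge7$. This leaves open the optimal lower bound, the role of torsion, Gursky's question in dimension five, and the rigidity of homology spheres. We settle all four. The assertions of Deng's theorem on homotopy groups and macroscopic dimension are not considered here.

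\begin{maintheorem}\label{A}
Let $M^n\cong\Omega/\Gamma$, $n\ge4$, be a closed, connected, oriented LCF manifold with PSC and infinite fundamental group.
\begin{enumerate}
\item[(i)] Suppose that $b_1(M)=0$, and that either $\Gamma$ is torsion-free or $n$ is even. Then
\[
2\le\dH\Lambda<\frac{n-2}2 .
\]
Equality holds if and only if $\Lambda$ is a round $2$-sphere, that is, $M$ is conformally equivalent to an isometric quotient of $\Hy^3\times S^{n-3}$.
\item[(ii)] If $H_1(M;\Z)=0$ and $n\equiv1\pmod 4$, then $\dH\Lambda\ge1$, with equality if and only if $\Lambda$ is a round circle.
\item[(iii)] If $M$ is an integral homology sphere, then $\dH\Lambda>2$.
\end{enumerate}
\end{maintheorem}

Deng's lower bound rests on Kapovich's comparison of cohomological dimension with the critical exponent \cite{Ka}. We use a version of that comparison which allows torsion, obtained from the Morse function of Connell, McReynolds and Wang \cite{CMW}. The gain from $1$ to $2$ comes from the vanishing of the second $\ell^2$-Betti number. The method of killing $L^p$-cohomology by flowing to a point at infinity goes back to Pansu and Gromov, and for $\dH\Lambda<2$ the vanishing we need is essentially known; see \cite{Pa,Gr,Bo}. We give a short proof that includes the endpoint.

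These bounds are optimal, and there is no other restriction on $\dH\Lambda$.

\begin{maintheorem}\label{B}
Fix $n\ge4$. As $M$ ranges over the closed, connected, oriented LCF $n$-manifolds with PSC, infinite fundamental group and $H_1(M;\Z)=0$, the set of values of $\dH\Lambda$ is exactly as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
additional condition & values of $\dH\Lambda$\\ \hline
$\Gamma$ torsion-free & $[2,(n-2)/2)$\\
$n$ even & $[2,(n-2)/2)$\\
$n\equiv1\pmod4$ & $[1,(n-2)/2)$\\
$n\equiv3\pmod4$ & $(0,(n-2)/2)$\\
$M$ an integral homology sphere & $(2,(n-2)/2)$
\end{tabular}
\end{center}
The intervals with left endpoint $2$ are empty for $n\le6$. The values in the last row are attained with $\Gamma$ torsion-free.
\end{maintheorem}

\begin{maincorollary}\label{C}
Let $n\ge3$, and consider closed, connected, oriented LCF $n$-manifolds with PSC.
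\begin{enumerate}
\item[(i)] All those with $H_1(M;\Z)=0$ are conformally round if and only if $n\in\{4,6\}$.
\item[(ii)] All those with the integral homology of $S^n$ are conformally round if and only if $n\in\{4,5,6\}$.
\end{enumerate}
\end{maincorollary}

The new case of (i) is $n=5$, where the counterexample is a quotient of $\Hy^2\times S^3$ by a triangle group. In (ii), both the rigidity for $n=5$ and its failure for $n\ge7$ are new. The latter requires the following construction. A group is \emph{acyclic} if its reduced integral homology vanishes.

\begin{maintheorem}\label{D}
For every $s>2$ there is a nontrivial, torsion-free, acyclic, convex cocompact subgroup of $\operatorname{Isom}^+(\Hy^4)$ with critical exponent at most $s$.
\end{maintheorem}

Acyclic word-hyperbolic groups are known; see Leary \cite{Le}. The difficulty is to obtain a Kleinian group with control on both the ambient dimension and the critical exponent. We glue three hyperbolic $3$-manifolds along one totally geodesic surface. To make their boundaries isometric, we arrange that all of them cover the same rigid $2$-orbifold. Their homology is prescribed by surgery on the base of a covering, in the spirit of Cooper--Long \cite{CL}. They are made hyperbolic by the homology-preserving methods of Myers and Kawauchi \cite{My,Kw1,Kw2}; see \cite{AKMR} for closed manifolds with group actions. Wide collars, which keep the exponent near $2$, come from circle packings, as in \cite{Br,PS}.

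\paragraph*{Organization of the Paper.} Section~\ref{S2} proves Theorem~\ref{A}. Section~\ref{S3} proves Theorem~\ref{B} and Corollary~\ref{C}, assuming Theorem~\ref{D}. Section~\ref{S4}, which is independent of the other two, proves Theorem~\ref{D}.

\section{Limit sets of Kleinian groups}\label{S2}

\subsection{Properties of Kleinian Groups}

All Kleinian groups preserve orientation. Coefficients are integral unless stated otherwise, and $\delta=\delta(\Gamma)$ is the critical exponent. We use the following facts.

\begin{enumerate}
\item[(F1)] If $M^n$, $n\ge4$, is closed, connected, oriented and LCF with PSC, then $M\cong\Omega/\Gamma$, where $\Gamma\cong\pi_1(M)$ is convex cocompact and acts freely on $\Omega$, and $\delta=\dH\Lambda<(n-2)/2$. See \cite{SY,Iz,Na} and \cite[Proposition~2.5]{De}.
\item[(F2)] Conversely, if $\Gamma$ is convex cocompact, acts freely on $\Omega$, and has $\delta<(n-2)/2$, then $\Omega/\Gamma$ has fundamental group $\Gamma$ and carries a conformal metric with PSC \cite{SY,Na}. One such metric is $\bigl(\sum_\gamma|\gamma'|^{(n-2)/2}\bigr)^{4/(n-2)}g_{st}$, since the conformal Laplacian of each summand is positive.
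\item[(F3)] Let $\Gamma$ be non-elementary and convex cocompact. Then $0<\delta=\dH\Lambda$, and a ball of radius $t$ contains $O(e^{\delta t})$ points of an orbit. If $\Lambda$ is a proper subset of an invariant round $k$-sphere, then $\delta<k$. See \cite{Su}.
\item[(F4)] If a nontrivial finite perfect group acts freely and isometrically on $S^n$, then it is the binary icosahedral group $I^*$ and $n\equiv3\pmod4$. Such an action exists for each such $n$. See \cite[Theorem~2.1]{De}.
\end{enumerate}

For the rest of this section, $\Gamma$ is infinite and as in (F1), and $C\subset\Hy^{n+1}$ is the convex hull of $\Lambda$. By Selberg's lemma there is a torsion-free normal subgroup $\Gamma_0$ of finite index. Put
\[
G=\Gamma/\Gamma_0,\qquad X_0=\Hy^{n+1}/\Gamma_0,\qquad X=X_0/G,
\]
and let $S\subset X$ be the image of the points with nontrivial stabilizer. The rational cohomology of $X$ is that of $\Gamma$.

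The fixed set of a nontrivial elliptic element has even codimension in $\Hy^{n+1}$. Its ideal boundary lies in $\Lambda$, because $\Gamma$ acts freely on $\Omega$. So the fixed set lies in $C$; for an isolated fixed point, use the nearest point projection to $C$. Hence, for $1\ne h\in G$, the fixed set $X_0^h$ is a closed manifold whose components have even codimension.

\begin{lemma}\label{spine}
Let $k\ge1$ be an integer. Suppose that $\delta\le k$ and that $\Lambda$ is not a round $k$-sphere. Then $X_0$ is $G$-homotopy equivalent to a finite $G$-CW complex of dimension at most $k$. In particular, $H^j(X,S)=0$ and $b_j(\Gamma)=0$ for $j>k$.
\end{lemma}

\begin{proof}
If $\Gamma$ is elementary, retract onto its axis. Otherwise let $\mu$ be the Patterson--Sullivan measure, whose support is $\Lambda$, and let $b_\xi$ denote the Busemann functions. Following \cite{CMW}, consider the smooth $\Gamma$-invariant function
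\[
f(x)=-\frac1\delta\log\int_\Lambda e^{-\delta b_\xi(x)}\,d\mu(\xi).
\]
If $x'$ is the point of $C$ nearest to $x$, then $b_\xi(x)-b_\xi(x')\ge\log\cosh d(x,x')$ for all $\xi\in\Lambda$. So $f$ is proper and bounded below on $X_0$. It has positive derivative along the rays normal to $C$ outside $C$, so its critical set in $X_0$ is compact.

Let $\nu_x$ be the probability measure proportional to $e^{-\delta b_\xi(x)}d\mu(\xi)$. Since $\nabla^2b_\xi=g_H-db_\xi^2$, where $g_H$ is the hyperbolic metric,
\[
\nabla^2f=g_H-(1+\delta)\int db_\xi^2\,d\nu_x(\xi)+\delta\,df^2 .
\]
The trace of this form on a $(k+1)$-plane $V$ is at least $k-\delta\ge0$. If the trace vanishes, then $\delta=k$ and $\nabla b_\xi\in V$ for every $\xi\in\Lambda$. In that case $\Lambda$ lies in a round $k$-sphere. This sphere is invariant, since $\dH\Lambda=k$ and so $\Lambda$ lies in no smaller sphere. By (F3) it equals $\Lambda$, contrary to hypothesis.

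All these traces are therefore positive. By equivariant Morse theory \cite{Was}, a $C^2$-small, compactly supported, $G$-invariant perturbation of $f$ is a Morse function. Its indices are at most $k$, and the equivariant handle decomposition gives the required complex. A $G$-homotopy equivalence preserves singular sets, which gives the last assertion.
\end{proof}

\subsection{The Hausdorff Dimension of the Limit Set}

\begin{lemma}\label{euler}
If $\delta\le2$ and $\Lambda$ is not a round $2$-sphere, then $\chi(X_0)\le0$.
\end{lemma}

\begin{proof}
If $\Gamma$ is elementary, then $\chi(X_0)=0$, so assume that it is not. By Lemma~\ref{spine}, $\Gamma_0$ acts freely and cocompactly on a contractible simplicial $2$-complex $Z$. We show that every square-summable $2$-cycle $z$ on $Z$ vanishes. The $\ell^2$-Euler--Poincar\'e formula \cite{Lu} then gives $\chi(X_0)=-b_1^{(2)}(\Gamma_0)\le0$.

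Choose $\Gamma_0$-equivariant Lipschitz maps $\iota\colon Z\to C$ and $r\colon C\to Z$. Fix $\xi\in\Lambda$, and let $\phi_t$ move each point a distance $t\ge0$ towards $\xi$. Then $\phi_t(C)\subset C$. In the upper half-space with $\xi=\infty$ we have $\phi_t(x,y)=(x,e^ty)$. The singular values of $d\phi_t$ are $1,e^{-t},\dots,e^{-t}$, so $\phi_t$ multiplies areas by at most $e^{-t}$.

Fix an oriented triangle $\sigma$, and a smooth $2$-form $\omega$ with integral one supported in its interior. Put
\[
F_t=r\circ\phi_t\circ\iota,\qquad c_t(\tau)=\int_\tau F_t^*\omega .
\]
The map $F_t$ is at bounded distance from the identity, hence properly homotopic to it. So the finitely supported cochain $c_t$ has the same class in $H^2_c(Z;\mathbb R)$ as the indicator of $\sigma$. It follows that $z(\sigma)=\langle z,c_t\rangle$.

The area estimate gives $\|c_t\|_\infty=O(e^{-t})$. If $c_t(\tau)\ne0$, then $\iota(\tau)$ lies within $t+O(1)$ of $\iota(\sigma)$. By (F3) there are $O(e^{2t})$ such triangles. Thus $c_t$ is bounded in $\ell^2$ and tends to zero pointwise, so it tends to zero weakly. Therefore $z(\sigma)=0$.
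\end{proof}

\begin{lemma}\label{torsion}
Let $n\ge5$ be odd. Suppose that $\delta\le2$, that $\Lambda$ is not a round $2$-sphere, and that $H^2(\Gamma)=0$. If $\Gamma$ has torsion, then $n\equiv3\pmod4$ and $H^4(\Gamma)\ne0$.
\end{lemma}

\begin{proof}
The fixed set of a nontrivial elliptic element has even dimension, and its ideal boundary lies in $\Lambda$. It is therefore a point or a plane.

\emph{Step 1: distinct fixed planes share no geodesic.} Let $\Phi$ be the pointwise stabilizer of a geodesic. Every nontrivial element of $\Phi$ fixes exactly two points, its poles, on the normal sphere $S^{n-1}$. Counting poles gives
\[
2-\frac2{|\Phi|}=\sum_{\text{orbits of poles }x}\Bigl(1-\frac1{|\Phi_x|}\Bigr).
\]
As in the classification of finite rotation groups, either there are just two poles, or there are three orbits with stabilizers of orders $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In the latter cases at least four poles have stabilizers of order two, so $\Phi$ contains two distinct involutions. Each acts by $-1$ on a hyperplane of the normal space $\mathbb R^n$. Their product fixes a subspace of dimension $n-2\ge3$, which is impossible. So there are just two poles, which proves the claim.

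\emph{Step 2: there are no fixed planes.} By Step~1, no element of $\Gamma$ acts on a fixed plane by a reflection. Hence $S$ is obtained from finitely many closed surfaces and points by identifying finitely many points. If a surface occurs, orientable or not, then $H^2(S)\ne0$.

By Lemma~\ref{spine}, $H^2(X)\to H^2(S)$ is onto. Finite groups have trivial $H^1$, so the Leray spectral sequence of $B\Gamma\to X$ shows that $H^2(X)\to H^2(\Gamma)=0$ is injective. Thus $H^2(S)=0$, and $S$ is finite.

\emph{Step 3: isolated fixed points.} Write $\Gamma_x$ for the stabilizer of a lift of $x\in S$. Equivariant cohomology gives an exact sequence
\[
H^j(\Gamma)\longrightarrow\bigoplus_{x\in S}H^j(\Gamma_x)\longrightarrow H^{j+1}(X,S)=0\qquad(j\ge2).
\]
Taking $j=2$ shows that each $\Gamma_x$ is perfect. It acts freely on the unit tangent sphere, so (F4) gives $\Gamma_x\cong I^*$ and $n\equiv3\pmod 4$. Taking $j=4$ shows that $H^4(\Gamma)$ surjects onto $H^4(I^*)=\Z/120$.
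\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(i) The upper bound is (F1). Suppose that $\delta\le2$ and that $\Lambda$ is not a round $2$-sphere. We have
\[
\chi(X)=\frac1{|G|}\sum_{h\in G}\chi(X_0^h).
\]
If $\Gamma$ is torsion-free, take $G$ trivial. If $n$ is even, then for $h\ne1$ the components of $X_0^h$ are closed and odd-dimensional, so $\chi(X_0^h)=0$. In both cases, Lemmas~\ref{spine} and~\ref{euler} give
\[
1-b_1(\Gamma)+b_2(\Gamma)=\chi(X)=\frac{\chi(X_0)}{|G|}\le0 .
\]
So $b_1(M)=b_1(\Gamma)\ge1$, a contradiction. Finally, $S^n\setminus S^2$ is conformally equivalent to $\Hy^3\times S^{n-3}$, and the M\"obius group of $(S^n,S^2)$ corresponds to the isometry group of this product.

(ii) Suppose that $\delta\le1$ and that $\Lambda$ is not a round circle. Lemma~\ref{spine} gives $b_2(\Gamma)=0$. Since $\Gamma$ is perfect, $H^2(\Gamma)=0$. By Lemma~\ref{torsion}, $\Gamma$ is torsion-free, which contradicts (i).

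(iii) Suppose that $\delta\le2$. If $\Lambda$ is a round $2$-sphere, then $n\ge7$, and the perfect group $\Gamma$ preserves the volume form of $\Hy^3$. This form descends to a nonzero parallel $3$-form for the locally product metric on $M$. So $b_3(M)\ne0$, which is false.

Otherwise, (i) shows that $n$ is odd and that $\Gamma$ has torsion. Since $H^2(\Gamma)$ injects into $H^2(M)=0$, Lemma~\ref{torsion} gives $n\ge7$ and $H^4(\Gamma)\ne0$. The topological dimension of $\Lambda$ is at most $2$, so Alexander duality gives $\widetilde H_j(\Omega)=0$ for $j\le3$. Hence $H^4(\Gamma)$ injects into $H^4(M)=0$, a contradiction.
\end{proof}

\section{LCF manifolds with prescribed limit set dimension}\label{S3}

\begin{lemma}\label{free}
Let $\Gamma_*\subset\operatorname{Conf}(S^n)$ be a nontrivial convex cocompact group acting freely on its domain of discontinuity, and let $\delta(\Gamma_*)<s<(n-2)/2$. Then there is a closed, connected, oriented LCF $n$-manifold with PSC and $\dH\Lambda=s$ whose fundamental group is a free product of copies of $\Gamma_*$.
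\end{lemma}

\begin{proof}
After conjugation, the closed exterior of the unit ball in $\mathbb R^n\cup\{\infty\}$ lies in $\Omega(\Gamma_*)$ and is disjoint from its nontrivial translates. For $\gamma\ne1$ we then have $|\gamma'(x)|=a_\gamma|x-p_\gamma|^{-2}$ with $|p_\gamma|<1$. The sum $a=\sum_{\gamma\ne1}a_\gamma^s$ is positive and finite.

Let $0<r\le1$. For each $v\in\{3,6,\dots,3m\}^n$, conjugate $\Gamma_*$ by $x\mapsto v+rx$. By Klein's combination theorem, these $m^n$ groups generate their free product $\Gamma(r)$, which is convex cocompact. It acts freely on its domain of discontinuity, since its elements of finite order are conjugate into the factors.

The conjugate of $\gamma\neq1$ maps the exterior of $B(v,r)$ into $B(v,r)$. Its derivative has norm $r^2a_\gamma|x-v-rp_\gamma|^{-2}$. If $x=0$, or if $x$ lies in one of the other balls, then $1\le|x-v-rp_\gamma|\le5m\sqrt n$. By the chain rule, the sum of $|\gamma'(0)|^s$ over reduced words with $l$ syllables lies between
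\[
\bigl((m^n-1)\,a\,r^{2s}(5m\sqrt n)^{-2s}\bigr)^l\quad\text{and}\quad\bigl(m^n a\,r^{2s}\bigr)^l .
\]
The full sum converges exactly when the Poincar\'e series does. Since $2s<n$, we can fix $m$ so large that it diverges for $r=1$. It converges for small $r$. The critical exponent is continuous in families of convex cocompact representations \cite{BCLS}, so $\delta(\Gamma(r))=s$ for some $r$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}, assuming Theorem~\ref{D}]
By Theorem~\ref{A}, the values lie in the stated intervals. For the fourth row we use instead that $\Gamma$ is non-elementary \cite[Theorem~A]{De}. Free products of perfect, torsion-free or acyclic groups have the same property. By Lemma~\ref{free} and (F2), it remains to supply suitable groups $\Gamma_*$.

For the first two rows, take the fundamental group of a hyperbolic integral homology $3$-sphere, acting on $\Hy^3\times S^{n-3}$. It has $\delta=2$. For the fourth row, take $I^*$ acting freely on $S^n$. It has $\delta=0$.

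For the third row, take the perfect cocompact Fuchsian group
\[
\Gamma_*=\langle x,y\mid x^3=y^5=(xy)^7=1\rangle .
\]
Let $u,v$ be unit quaternions with real parts $\cos\frac{2\pi}3$ and $\cos\frac{2\pi}5$. As the angle between their imaginary parts varies, $\operatorname{Re}(uv)$ takes every value between $\cos\frac{16\pi}{15}$ and $\cos\frac{4\pi}{15}$. So we may arrange that $\operatorname{Re}(uv)=\cos\frac{4\pi}7$. Then $u,v,uv$ have orders $3,5,7$. Hence $x\mapsto u$, $y\mapsto v$ defines a homomorphism $\Gamma_*\to\operatorname{Sp}(1)$ that is injective on every finite subgroup. Since $4\mid n-1$, the group $\operatorname{Sp}(1)$ acts freely on $S^{n-2}$. The diagonal action of $\Gamma_*$ on $\Hy^2\times S^{n-2}\cong S^n\setminus S^1$ is therefore free and cocompact. Its limit set is $S^1$, so $\delta=1$.

For the last row, let $2<s<(n-2)/2$. Take a group from Theorem~\ref{D} with exponent less than $s$, and extend its action to $\Hy^{n+1}$. Lemma~\ref{free} yields a torsion-free acyclic group $\Gamma$ with $\dH\Lambda=s$. The manifold $M=\Omega/\Gamma$ bounds the compact acyclic manifold $(\Hy^{n+1}\cup\Omega)/\Gamma$. By Lefschetz duality, $M$ is an integral homology sphere.
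\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
For $n=3$, the Poincar\'e sphere is a counterexample to both kinds of rigidity. For $n\in\{4,5,6\}$, a manifold with $H_1(M)=0$ and finite fundamental group is conformally round by \cite[Theorem~2.1]{De}. All remaining assertions follow from Theorem~\ref{B}.
\end{proof}

\section{Non-round LCF homology spheres with PSC}\label{S4}

Let $\Delta$ be the orientation-preserving $(2,3,7)$ triangle group, and let $T=\Hy^2/\Delta$. The group $\Delta$ is perfect, and the hyperbolic structure on $T$ is unique. By \cite{EEK}, $\Delta$ has a torsion-free subgroup of index $84$. Hence every closed oriented surface of genus at least two is an orbifold covering of $T$.

For compact, connected, oriented $3$-manifolds with the same boundary, write $N\sim N^*$ if some isomorphism $H_1(N)\cong H_1(N^*)$ commutes with the maps from $H_1(\partial N)$. Call a hyperbolic manifold or orbifold with totally geodesic boundary \emph{$R$-separated} if distinct boundary planes of its universal cover are at distance at least $R$.

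\begin{proposition}\label{realize}
Let $N^*\subset S^3$ be a compact connected $3$-manifold with nonempty boundary, and let $p\colon\partial N^*\to T$ be an orientation-preserving orbifold covering. For every $R>0$ there is an $R$-separated hyperbolic manifold $N\sim N^*$ whose totally geodesic boundary carries the metric pulled back by $p$.
\end{proposition}

\noindent\textit{Strategy of the proof.} We extend $p$ to a covering of a $3$-orbifold $B$ with boundary $T$. Surgery on $B$ corrects the homology of the cover. We then make $B$ hyperbolic with a wide collar, without changing the homology of the cover. The rigidity of $T$ determines the boundary metric.

\subsection{Surgery on a covering}

Let $L$ be a framed oriented link in the interior of a compact manifold $V\subset S^3$, with meridians $\mu_j$. Then $H_1(V\setminus L)=H_1(V)\oplus\bigoplus_j\Z\mu_j$, and a curve $c$ has class $[c]+\sum_j\lk(c,L_j)\mu_j$. Surgery on $L$ produces a manifold $V_L$ and imposes the relations
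\begin{equation}\label{surg}
[L_j]+\sum_l\lk(L_j,L_l)\,\mu_l=0,
\end{equation}
where the diagonal terms are the framings. By the relative Lickorish--Wallace theorem, every compact, connected, oriented $3$-manifold with boundary $\partial V$ has the form $V_L$.

Let $O$ be the orientable double of the Coxeter tetrahedron $[7,3,3]$, with a neighborhood of its $(2,3,7)$ vertex removed. Thus $\partial O=T$. With the boundary counted as a vertex, the singular graph is the complete graph on four vertices. Its edges have orders $7,3,3,2,2,2$, and its other three vertex groups are $D_7,D_3,A_4$, of orders $14,6,12$. The group
\[
\pi_1^{\mathrm{orb}}(O)=\langle x,y,z\mid x^7,\,y^3,\,z^3,\,(xy)^2,\,(yz)^2,\,(xyz)^2\rangle
\]
is perfect. Write $O=U\cup_FW_0$, where $U$ is a regular neighborhood of the boundary and the singular graph. Then $W_0\subset S^3$ is a handlebody of genus three, and the six edge meridians form a pants decomposition of $F=\partial W_0$.

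Let $d$ be the degree of $p$. It is a multiple of $84$. We use that the alternating group $A_d$ is perfect, and that $H_2(A_{d-1})\to H_2(A_d)=\Z/2$ is an isomorphism.

\begin{lemma}\label{base}
There is an orbifold $B=U\cup_FW$, with $W$ a compact, connected, oriented manifold, such that $\pi_1^{\mathrm{orb}}(B)$ is perfect and $p$ extends to a covering $\pi\colon N\to B$ by a manifold, with monodromy group $A_d$.
\end{lemma}

\begin{proof}
The monodromy of $p$ lies in $A_d$, because $\Delta$ is perfect. Let $D_7,D_3,A_4$ act freely on $\{1,\dots,d\}$. They act by even permutations, since $4\mid d$. Two permutations consisting of $d/k$ cycles of length $k$, where $k\in\{2,3,7\}$, are conjugate in $A_d$, because each commutes with an odd permutation. So these local coverings can be glued across the six edges. We obtain a manifold covering of $U$ with monodromy in $A_d$.

Its restriction to $F$ defines a class in $H_2(A_d)$. An edge of order two has monodromy $\sigma=(12)(34)\cdots(d-1\ d)$ in a suitable numbering. We may change the gluing across this edge by the commuting element $h=(13)(24)$. This adds the class of the torus with monodromies $\sigma$ and $h$. That class is nonzero, because the lifts of $\sigma$ and $h$ to $\operatorname{Spin}(d)$ anticommute. We may therefore assume that the class of $F$ vanishes.

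Oriented bordism agrees with homology in degree two. Hence $F$ bounds a compact, connected, oriented manifold $W_1$ over which the $A_d$-monodromy extends. After connected sums with copies of $S^1\times S^2$, the map $\pi_1(W_1)\to A_d$ is onto.

Write $W_1=(W_0)_L$, and regard $W_0\setminus L$ as the complement of the dual link in $W_1$. Since $A_d$ is perfect, every class in $H_1(W_0\setminus L)$ is represented by a knot with trivial monodromy. Choose such knots $J_j$ representing the meridians $\mu_j$. By crossing changes and choice of framings, make the linking matrix of $J$ zero. Put $W=(W_0)_{L\cup J}$.

The monodromy extends over $W$ and remains onto. By \eqref{surg}, the relation for $J_j$ is $\mu_j=0$, and the relation for $L_j$ eliminates the meridian of $J_j$. So $W\sim W_0$. By van Kampen's theorem, $\pi_1^{\mathrm{orb}}(B)$ has the same abelianization as $\pi_1^{\mathrm{orb}}(O)$.
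\end{proof}

\begin{lemma}\label{surgery}
After surgery on a link in $W$ with trivial monodromy, the covering in Lemma~\ref{base} satisfies $N\sim N^*$.
\end{lemma}

\begin{proof}
Write $N=N^*_L$, let $L'\subset N$ be the dual link, and put
\[
E=N\setminus L'=N^*\setminus L\subset S^3 .
\]
By general position, $\pi$ embeds $L'$ in the nonsingular part of $B$. Let $B_0$ be the complement in $B$ of the singular graph and $\pi(L')$. Then $E_0=\pi^{-1}(B_0)\subset E$ is an ordinary covering of $B_0$ with monodromy group $A_d$. Let $\widehat E\to B_0$ be the associated Galois covering. A knot $K\subset B_0$ with trivial monodromy, together with a lift to $\widehat E$, has numbered lifts $K_1,\dots,K_d$ in $E_0$. Put
\[
\mathcal K=\ker\bigl(\pi_*\colon H_1(E_0)\to H_1(B_0)\bigr).
\]

We shall use the following fact.
\begin{itemize}
\item[$(*)$] Every integer $d\times d$ matrix whose row and column sums are all equal is an integer combination of even permutation matrices.
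\end{itemize}
Indeed, $(1-(123))(1-(345))$ has the form $(e_i-e_j)(e_k-e_l)^{\mathsf T}$ with $i\ne j$ and $k\ne l$. By double transitivity, all matrices of this form lie in the span. They generate the matrices with zero row and column sums.

\smallskip\noindent\emph{Step 1 (classes of the lifts).} We claim that any $z_1,\dots,z_d\in\mathcal K$ with sum zero are the classes of the lifts of some knot $K$ with trivial monodromy. Such a knot is null-homologous in $B_0$, since $[K]=\pi_*z_1$.

Let $I$ be the kernel of the augmentation of the permutation module $\Z^d$. Then $\mathcal K$ is the image of $H_1(B_0;I)$ in $H_1(B_0;\Z^d)=H_1(E_0)$. The exact sequence
\[
H_2(A_{d-1})\to H_2(A_d)\to H_1(A_d;I)\to H_1(A_{d-1})
\]
gives $H_1(A_d;I)=0$. By the five-term exact sequence, $H_1(\widehat E)\otimes_{A_d}I\to H_1(B_0;I)$ is onto. The module $I$ is generated by $e_1-e_2$. So each $z\in\mathcal K$ is the image of $\kappa\otimes(e_1-e_2)$ for some $\kappa\in H_1(\widehat E)$.

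By $(*)$, some element of $\Z[A_d]$ acts on $\Z^d$ as $(e_1-e_2)(e_i-e_j)^{\mathsf T}$. Applying it to $\kappa$ gives a class whose $i$th lift is $z$, whose $j$th lift is $-z$, and whose other lifts vanish. Add such classes and represent the sum by a loop. This proves the claim.

\smallskip\noindent\emph{Step 2 (parity).} Let $\mathcal Z=\ker(H_1(E_0)\to H_1(E))$. It contains the meridians of all curves in $E\setminus E_0$. Hence $\pi_*\mathcal Z$ contains the meridians of $\pi(L')$, and $k$ times the meridian of each edge of order $k$. These classes generate $H_1(B_0)$, because $\pi_1^{\mathrm{orb}}(B)$ is perfect. Thus $\pi_*\mathcal Z=H_1(B_0)$, and consequently $\mathcal K\to H_1(E)$ is onto.

A spin structure assigns a parity to each framed knot. For a null-homologous knot, this parity is its self-linking number plus one. Choose a spin structure on $B_0$. Let $w\in H^1(E_0;\Z/2)$ be the difference between its pullback and the spin structure of $S^3$. If $K$ is a framed knot with trivial monodromy that is null-homologous in $B_0$, then
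\begin{equation}\label{parity}
\lk(K_i,K_i)\equiv\lk(K,K)+w(K_i)\pmod2 .
\end{equation}

Let $\nu\in\mathcal Z$ be the meridian of a curve lying over an edge of order two, framed by the direction of that curve. Its parity in $S^3$ is $1$. Its parity for the pulled-back structure is $0$, because it double covers its image. So $w(\nu)=1$. Write $\pi_*\nu=2\pi_*\zeta$ with $\zeta\in\mathcal Z$. Then $y=\nu-2\zeta$ lies in $\mathcal K\cap\mathcal Z$, and $w(y)=1$.

It follows that each meridian $\mu_j\in H_1(E)$ of $L$ is the image of some $x_j\in\mathcal K$ with $w(x_j)=0$. By Step~1, choose disjoint knots $K^j\subset B_0$ whose lifts have classes
\[
(x_j+y,\,-x_j,\,-y,\,0,\dots,0).
\]
Give each $K^j$ self-linking number $1$.

\smallskip\noindent\emph{Step 3 (linking numbers).} Consider the $d\times d$ blocks $A^{jl}=(\lk(K^j_i,K^l_k))_{i,k}$. By lifting Seifert surfaces from $B_0$, we see that every row and column sum of $A^{jl}$ is $\lk(K^j,K^l)$.

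Push a strand of $K^j$ along a path and through $K^l$, carrying the framing along. This preserves the homotopy classes in $B_0$. If $j\ne l$, it adds $\pm P$ to $A^{jl}$, where $P$ is the monodromy matrix of the path. If $j=l$, it adds $\pm(P+P^{\mathsf T})$. The sign and the even permutation matrix $P$ can be chosen freely. By $(*)$, we can make $A^{jl}=0$ for all $j\ne l$.

Now put
\[
A=\begin{pmatrix}0&1&0\\1&-1&1\\0&1&0\end{pmatrix}\oplus\mathrm{Id}_{d-3}.
\]
The matrix $A-A^{jj}$ is symmetric and has zero row sums. By \eqref{parity}, its diagonal is even. Expanding it in the matrices $(e_i-e_d)(e_k-e_d)^{\mathsf T}$, $i,k<d$, shows that it equals $D+D^{\mathsf T}$ for an integer matrix $D$ with zero row and column sums. By $(*)$, we can make $A^{jj}=A$ for every $j$.

\smallskip\noindent\emph{Step 4 (the new cover).} Isotope $U$ off the knots $K^j$, and perform surgery on them. The new cover is obtained from $N^*$ by surgery on $L$ and all the $K^j_i$. Let $m^j_i$ be the meridian of $K^j_i$. The classes of these knots in $H_1(E)$ are $\mu_j,-\mu_j,0,\dots,0$. So their relations \eqref{surg} are
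\[
\mu_j+m^j_2=0,\qquad-\mu_j+m^j_1-m^j_2+m^j_3=0,\qquad m^j_2=0,\qquad m^j_i=0\quad(i\ge4).
\]
They kill $\mu_j$ and express every $m^j_i$ in terms of $m^j_1$. The relation for $L_j$ becomes $[L_j]+m^j_1=0$, which eliminates $m^j_1$. The resulting group is $H_1(N^*)$. Curves in $\partial N^*$ have linking number zero with the $K^j_i$, which are null-homologous in $N^*$. Their classes are therefore unchanged.
\end{proof}

\subsection{Hyperbolic structures with wide collars}

Call a map $V'\to V$ of compact oriented $3$-manifolds an \emph{imitation} if it restricts to a homeomorphism of the boundaries and its pullback to every covering of $V$ is a homology isomorphism. This is weaker than Kawauchi's notion of the same name. We use his theorem \cite{Kw1,Kw2} in the following form.
\begin{quote}
\emph{Every compact, connected, oriented $3$-manifold $V$ whose boundary components have genus at least two has an imitation $V^h$ that is hyperbolic with totally geodesic boundary.}
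\end{quote}
Suppose that a submanifold of the nonsingular part of an orbifold is replaced by an imitation. By the Mayer--Vietoris sequence, every finite manifold cover is then replaced by an imitation.

\begin{lemma}\label{collar}
For every $R$ there is an $R$-separated hyperbolic orbifold $Q$ with totally geodesic boundary $T\sqcup T$, obtained from $T\times[-1,1]$ by replacing a nonsingular handlebody by an imitation.
\end{lemma}

\begin{proof}
Subdivide each triangle of the $(2,3,7)$ reflection tiling into $m^2$ triangles in the standard way. The Koebe--Andreev--Thurston theorem \cite{Th}, including its uniqueness assertion, and the rigidity of $T$ give a $\Delta$-invariant circle packing of $\Hy^2$ with this nerve.

The radii tend to zero uniformly as $m\to\infty$, by the length--area argument of \cite{RS}. In detail, each circle is surrounded by disjoint chains indexed by $j\le m/10$, the $j$th of which has $O(j)$ circles. Together these chains meet each $\Delta$-orbit a bounded number of times. If the circle has radius $r$, the Cauchy--Schwarz inequality shows that the $j$th chain has area at least a constant times $r^2/j$. Hence $r^2\log m=O(1)$. The dual circles, which pass through the three tangency points of each interstice, are then small as well.

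Identify $\Hy^2$ with one disc at infinity of a plane $\Pi\subset\Hy^3$. From that side of $\Pi$, remove the half-spaces over all the circles and dual circles. The remaining region is bounded by $\Pi$, by ideal polygons over the circles, and by ideal triangles over the dual circles. The polygons meet the triangles at right angles. All these faces are at distance more than $R$ from $\Pi$ when $m$ is large.

Divide by $\Delta$ and double along the polygons. We obtain a finite-volume hyperbolic orbifold whose totally geodesic boundary consists of two copies of $T$ and some thrice-punctured spheres. Topologically, it is
\[
(T\times[-1,1])\setminus(\operatorname{int}H\cup c).
\]
Here $H$ is a regular neighborhood of the trivalent graph in $T\times\{0\}$ dual to the nerve, and $c\subset\partial H$ is the union of the meridians of its edges. The cone points are vertices of the nerve, so $H$ is a nonsingular handlebody.

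The imitation $H^h$ is irreducible, atoroidal and acylindrical, with incompressible boundary. By Thurston's hyperbolization theorem \cite{Th}, $H^h\setminus c$ has a finite-volume hyperbolic structure with totally geodesic thrice-punctured spheres as boundary. These spheres are rigid, so we can glue in $H^h\setminus c$ isometrically. The result is hyperbolic with a torus cusp at each component of $c$. Its two boundary components still have collars of width more than $R$.

Perform $1/k$ Dehn filling on every cusp, with respect to the framing given by $\partial H$. Apply the hyperbolic Dehn filling theorem \cite{Th} to the double. For large $k$, the filled orbifold $Q$ is hyperbolic with totally geodesic boundary, and it is $R$-separated by geometric convergence. The filling amounts to regluing $H^h$ by a power of the Dehn twists along $c$. These twists extend over $H$. So $Q$ is again obtained by replacing $H$ by an imitation.
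\end{proof}

\begin{lemma}\label{hyp}
Let $B=U\cup_FW$, where $W$ is a compact, connected, oriented manifold with boundary $F$. There is an imitation $W'$ of $W$ such that $B'=U\cup_FW'$ is hyperbolic with totally geodesic boundary $T$.
\end{lemma}

\begin{proof}
Fix a covering $F\to T$. Let $Q_F$ be the corresponding cover of the orbifold $Q$ of Lemma~\ref{collar}. It is an $R$-separated imitation of $F\times[-1,1]$, and its boundary metric does not depend on $R$. Attach $W^h$ to one boundary component and put $W'=Q_F\cup W^h$. This is an imitation of $W$. It is irreducible and atoroidal, and its boundary is incompressible.

\smallskip\noindent\emph{Step 1.} We claim that, for large $R$, every connected, orientable, incompressible surface $P\subset W'$ with $\partial P\ne\varnothing$ and $-2\le\chi(P)\le0$ is boundary-parallel.

We first prove this with $Q_F$ in place of $W'$. For annuli it holds because $Q_F$ is acylindrical. Otherwise, homotope $P$ to a pleated surface with geodesic boundary in $\partial Q_F$. Its area is at most $4\pi$. In the boundary collars of width $R/2$, essential loops are no shorter than the systole of $F$. So a pleated surface that crosses such a collar contains disjoint embedded discs of a fixed radius, in number proportional to $R$. This is impossible for large $R$. Thus $P$ is homotopic into the boundary, and it is boundary-parallel by Waldhausen \cite[\S5]{Wal}.

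Now let $P\subset W'$, and minimize its intersection with $\partial W^h$. The pieces of $P$ are incompressible and are not discs, so each has Euler characteristic at least $-2$. A piece meeting $\partial W'$ is therefore boundary-parallel in $Q_F$. It misses $\partial W^h$, so it is all of $P$. This proves the claim.

\smallskip\noindent\emph{Step 2.} Consider a closed, connected, orientable $2$-suborbifold of $B'$ with nonnegative Euler characteristic. It is a torus, or a sphere with at most four cone points. Isotope it to meet $U$ in meridian discs, and let $P$ be its intersection with $W'$.

If there are no cone points, it bounds a ball or is compressible. One cone point is impossible, since $\partial W'$ is incompressible. If there are two or three, then $P$ is incompressible. By Step~1 it is parallel to an annulus or a pair of pants in $F$ bounded by meridians. So the suborbifold is the link of an edge point or of an interior vertex; it cannot be parallel to $T$, since $\chi(T)<0$.

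If there are four cone points, all have order two. If $P$ is compressible, so is the suborbifold. Otherwise Step~1 makes $P$ parallel to the union of two adjacent pants of $F$. Its boundary then consists of the meridians of four distinct edges. This is impossible, because only three edges have order two.

Thus $B'$ is irreducible and atoroidal. It has nonempty singular set, so the orbifold theorem \cite{BLP} shows that it is geometric. Since $\chi(T)<0$, its interior is hyperbolic. The boundary $T$ is incompressible, and every discrete faithful representation of $\Delta$ in $\operatorname{Isom}^+(\Hy^3)$ preserves a plane. The whole group preserves no plane, because it contains $A_4$. Hence the convex core is a copy of $B'$ with totally geodesic boundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{realize}]
Let $B$ be given by Lemma~\ref{surgery}, and let $B'$ be given by Lemma~\ref{hyp}. Glue the orbifold $Q$ of Lemma~\ref{collar} to $B'$ along $T$. The result is an $R$-separated hyperbolic orbifold with boundary $T$. It is obtained from $B$ by replacing nonsingular submanifolds by imitations. The pullback of the covering of $B$ is the required manifold.
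\end{proof}

\subsection{The acyclic group}

\begin{proof}[Proof of Theorem~\ref{D}]
\emph{Step 1 (an acyclic complex).} Let $\Sigma$ be a closed surface of genus four, with standard curves $a_1,b_1,\dots,a_4,b_4$. Let $N_0^*$ be the handlebody bounded by $\Sigma$ in which the $a_i$ bound discs. Obtain $N_1^*$ from $\Sigma\times[0,1]$ by attaching $2$-handles along $b_1,b_2$ on one side. Obtain $N_2^*$ in the same way from $b_3,b_4$. Each $N_i^*$ embeds in $S^3$, and $N_1^*,N_2^*$ each have a second boundary component of genus two. The union of the three manifolds along $\Sigma$ is contractible, since the $b_i$ freely generate $\pi_1(N_0^*)$.

Orient the $N_i^*$ so that they induce the same orientation on $\Sigma$. Choose coverings $\partial N_i^*\to T$ that agree on $\Sigma$. For $R\ge4$, Proposition~\ref{realize} gives $R$-separated hyperbolic manifolds $N_i\sim N_i^*$ inducing the same metric on $\Sigma$. Let $Y$ be their union along $\Sigma$.

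By Mayer--Vietoris, $H_1(Y)=0$. Since $\chi(N_i)=\frac12\chi(\partial N_i)$, we have $\chi(Y)=1$. Over any field, a $3$-cycle in $Y$ is a combination of the fundamental chains of the $N_i$. The free boundary components force the coefficients of $N_1$ and $N_2$ to vanish, and then that of $N_0$ vanishes too. So $b_1=b_3=0$ over every field, and $\chi(Y)=1$ gives $b_2=0$. Thus $Y$ is acyclic.

The surface $\Sigma$ is incompressible in each $N_i$. So $Y$ is aspherical, and $\Gamma=\pi_1(Y)$ is nontrivial, torsion-free and acyclic.

\smallskip\noindent\emph{Step 2 (the action on $\Hy^4$).} Fix a plane $\Pi\subset\Hy^4$, and three $3$-dimensional half-spaces bounded by $\Pi$ at mutual angles $2\pi/3$. Place the universal cover of $N_i$ in the $i$th half-space, with $\Pi$ as a lift of $\Sigma$, and extend the action of $\pi_1(N_i)$ to $\Hy^4$. These actions agree on $\pi_1(\Sigma)$. They define a homomorphism $\Gamma\to\operatorname{Isom}^+(\Hy^4)$ and an equivariant map $\widetilde Y\to\Hy^4$ that is isometric on each piece.

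Fix $o\in\Pi$, and let $\gamma\in\Gamma$. In the tree of pieces of $\widetilde Y$, the path from $\Pi$ to $\gamma\Pi$ passes through lifts $\Pi=\Pi_0,\dots,\Pi_k=\gamma\Pi$ of $\Sigma$. Let $\alpha_j$ be the common perpendicular of $\Pi_{j-1}$ and $\Pi_j$, and let $\ell_j\ge R$ be its length. Join $o,\alpha_1,\dots,\alpha_k,\gamma o$ in order by geodesic segments in the planes $\Pi_j$, of lengths $t_0,\dots,t_k$. We claim that
\begin{equation}\label{broken}
d_{\Hy^4}(o,\gamma o)\ge\sum_{j=1}^k(\ell_j-2)+\sum_{j=0}^kt_j .
\end{equation}

To see this, take the two hyperplanes orthogonal to each $\alpha_j$ at distance $1$ from its ends. Consider the two of them adjacent to a plane $\Pi_j$. In the hyperboloid model, their unit normals pointing away from $\Pi_j$ are
\[
n_1=q_1\sinh1+u_1\cosh1,\qquad n_2=q_2\sinh1+u_2\cosh1 .
\]
Here $q_1,q_2\in\Pi_j$ are at distance $t_j$, and $u_1,u_2$ are unit vectors normal to $\Pi_j$ with $\langle u_1,u_2\rangle=-\frac12$. Hence
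\[
\langle n_1,n_2\rangle=-\sinh^2(1)\cosh t_j-\tfrac12\cosh^2(1)<-\cosh t_j .
\]
So the half-spaces they bound away from $\Pi_j$ are disjoint and at distance at least $t_j$. Similarly, $o$ and $\gamma o$ are at distance at least $t_0$ and $t_k$ from the first and last hyperplanes. The hyperplanes are thus nested and separate $o$ from $\gamma o$, which proves \eqref{broken}.

Since $R\ge4$, \eqref{broken} gives $d_{\Hy^4}(o,\gamma o)\ge\frac12d_{\widetilde Y}(o,\gamma o)$. The orbit map is therefore a quasi-isometric embedding. As $\Gamma$ is torsion-free, the action is faithful and convex cocompact.

\smallskip\noindent\emph{Step 3 (the critical exponent).} Fix $s>2$. Consider a piece of $\widetilde Y$ and one of its boundary planes. The other boundary planes project orthogonally onto pairwise disjoint discs in this plane \cite{Ba}. A common perpendicular $\alpha$ of length $\ell$ gives a disc centered at its foot $q_\alpha$, of radius $\log\coth(\ell/2)\in[2e^{-\ell},1]$. This disc has area at least $4\pi e^{-2\ell}$.

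Let $x$ be a point of any lift of $\Sigma$. Summing over the perpendiculars that leave this lift, in all three adjacent pieces, we obtain
\[
\sum_\alpha e^{-s(\ell(\alpha)+d(x,q_\alpha))}\le\frac{3e^s}{4\pi}\,e^{-(s-2)R}\int_{\Hy^2}e^{-s\,d(x,y)}\,dy=:c_s\,e^{-(s-2)R}.
\]
The constant $c_s$ is finite and independent of $R$. The sum of $e^{-st_k}$ over the orbit points in the last plane is bounded by a constant $c_s'$, because $\pi_1(\Sigma)$ is a cocompact Fuchsian group and $s>1$. By \eqref{broken},
\[
\sum_{\gamma\in\Gamma}e^{-s\,d(o,\gamma o)}\le c_s'\sum_{k\ge0}\bigl(e^{2s}c_s\,e^{-(s-2)R}\bigr)^k .
\]
This is finite when $R$ is large. Hence $\delta(\Gamma)\le s$.
\end{proof}

\end{document}
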